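# Loop percolation with an optimization constraint: existence of the transition and of a massless phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the loop Hamiltonian model of Pfeiffer and Rieger, the integer divergence-free flow closest to independent bond variables that are uniform on $[-2\sigma,2\sigma]$. Simulations indicate a percolation transition of an unconventional kind. We prove that a transition exists in every dimension $d\ge2$, with $0.331<\sigma_c\le3$ for $d=2$ and $0.293<\sigma_c\le3$ for $d=3$. Our main result is that the model is massless for all sufficiently large $\sigma$. On a torus of side $L$ the winding number is at least of order $\sigma L^{(d-2)/2}$, and the flux through a window of side $R$ is at least of order $\sigma(R^{d-2}\log R)^{1/2}$. Hence the correlation length is infinite on a whole half-line of disorder strengths, which does not happen in ordinary percolation. For $d=2$ this establishes a disorder-driven roughening transition. The proof is a renormalization argument that compares statistical experiments, and it applies to any disorder with a density.

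## I. Introduction

Closed lines that minimize a random energy occur as vortex loops in disordered superconductors [2], as contour lines of crystal surfaces [3], and as recovery operations in quantum error correction with a conserved charge [4]. Pfeiffer and Rieger [1] isolated the effect of the minimization by comparing two lattice models. In the loop percolation (LP) model, elementary loops are placed independently, and the measured exponents are those of ordinary percolation. In the loop Hamiltonian (LH) model, the loops form an exact ground state. There they found thresholds $\sigma_c=0.458(1)$ for $d=2$ and $\sigma_c=0.3129(5)$ for $d=3$, with different exponents.

Unconventional exponents were later measured in negative-weight percolation [5]. A long-loop phase of a related integer loop model was studied numerically in Ref. [4]. To our knowledge, neither the transition of the LH model nor a qualitative difference from ordinary percolation has been proved.

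The closest rigorous result is due to Garban and Sepúlveda [6]. Extending the Fröhlich–Spencer expansion [7], they showed that a planar Gaussian free field of large variance cannot be reconstructed from its values modulo one. This implies logarithmic roughness for a planar LH model with *Gaussian* disorder. Later delocalization theorems cover the potentials $|\nabla h|^p$ with $p\le2$ at arbitrary tilt [8], and mixtures of Gaussian weights [9]. All these weights are positive everywhere, so the results do not cover the bounded disorder of the LH model.

Here we treat the LH model exactly as defined in Ref. [1], in all dimensions $d\ge2$. We prove that it has a percolation transition and that it is massless at strong disorder. For the second statement we construct a bounded random integer flow whose large-scale flux cannot be detected once the flow has been added to the disorder. The ground state follows such an addition exactly, so its own flux must fluctuate.

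The proof is self-contained, but it borrows several ideas:

- Blackwell's comparison of experiments [10], and comparison with erasure channels [11];
- the removal of isolated "islands" scale by scale [12];
- an orthogonality estimate from multilevel finite elements [13].

Section II fixes the notation. Section III states and proves the results, and Sec. IV discusses their scope.

## II. Models

Consider the lattice $(\mathbb Z/L\mathbb Z)^d$, with each bond $e$ oriented along a positive axis. Let $\Lambda$ be the group of integer flows ${\bf n}=(n_e)$ with $\nabla\cdot{\bf n}=0$. The LH configuration ${\bf n}({\bf b})$ minimizes

$$H=\sum_e(n_e-b_e)^2\tag{1}$$

over $\Lambda$. The $b_e$ are independent and uniform on $[-a,a]$, with $a=2\sigma$. Ties occur only on countably many hyperplanes, so the minimizer is almost surely unique. From Eq. (1),

$${\bf n}({\bf b}+{\bf g})={\bf n}({\bf b})+{\bf g}\qquad\text{for all }{\bf g}\in\Lambda.\tag{2}$$

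A bond is *occupied* if $n_e\ne0$. *Clusters* are the connected components of occupied bonds, and the *mass* of a cluster is the sum of its $|n_e|$. A cluster *spans* if its projection covers a coordinate axis. Let $P_\infty(L)$ be the probability that a given bond lies in a spanning cluster, and set

$$\sigma_c=\inf\{\sigma:\ \liminf_{L\to\infty}P_\infty(L)>0\}.$$

Let $\Pi_t$ be the set of bonds from $x$ to $x+(1,0,\dots,0)$ with $x_1=t$. The *winding number* $W=\sum_{e\in\Pi_t}n_e$ does not depend on $t$. The *flux* $\Phi_R$ is the same sum restricted to the window $1\le x_2,\dots,x_d\le R$ of $\Pi_0$. For $d=2$ the flow is the set of contour lines of a surface, and $\Phi_R$ is the height difference over a distance $R$.

In the LP model, ${\bf n}$ is a sum of independent, randomly oriented elementary loops. Then $W=0$, and currents on bonds with no common plaquette are independent. Only plaquettes on the rim of the window contribute to the flux, so $\mathbb E\Phi_R^2=O(R^{d-2})$ at every loop density.

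## III. Results

### A. Statements

Define

$$\sigma_-(d)=\frac14\Big(1-\frac{2}{\mathrm e\,(2d-1)}\Big)^{-1},$$

so that $\sigma_-(2)=0.3312\ldots$ and $\sigma_-(3)=0.2931\ldots$

**Theorem 1.** *Let $d\ge2$.*

*(a) If $\sigma<\sigma_-(d)$, a given site lies in a cluster of mass at least $m$ with probability at most $C\mathrm e^{-cm}$. Here $C,c>0$ depend only on $\sigma$ and $d$.*

*(b) If $\sigma>3$, then $\liminf_LP_\infty(L)>0$.*

*In particular, $\sigma_-(d)\le\sigma_c\le3$.*

**Theorem 2.** *There are absolute constants $\sigma_+,R_0,c,C\in(0,\infty)$ such that, for all $d\ge2$, $\sigma\ge\sigma_+$ and $R_0\le R\le L/2$,*

$$\mathbb P\Big(|\Phi_R|\ge c\,\sigma\sqrt{R^{d-2}\log R}\Big)\ge\frac1{100},\tag{3}$$

$$\mathbb P\Big(|W|\ge c\,\sigma L^{(d-2)/2}\Big)\ge\frac1{100},\qquad \mathbb P(W=0)\le CL^{-(d-2)/2}.\tag{4}$$

**Corollary.** *Under the same assumptions the following hold, with an absolute constant $c'>0$.*

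*(i) There are bonds $e\in\Pi_0$ and $e'\in\Pi_{\lfloor L/2\rfloor}$ with ${\rm Cov}(n_e,n_{e'})\ge c'\sigma^2L^{-d}$.*

*(ii) Let $d=2$. Split ${\bf n}$ into closed paths of unit current by any translation-invariant rule, possibly random. Let $\mu_L(r)$ be the mean number of passages through a given bond of $\Pi_0$ by paths of diameter at least $r$. Diameters are measured after lifting to $\mathbb Z^2$, and are infinite for non-contractible paths. Then*

$$\sum_{r=1}^R\mu_L(r)\ge c'\sigma\sqrt{\log R}.$$

By (i), the correlation length is infinite for every $\sigma\ge\sigma_+$. By (ii), no bound $\mu_L(r)\le Cr^{-1-\epsilon}$ can hold uniformly in $L$, however the clusters are resolved into loops.

### B. The percolation threshold

*Proof of Theorem 1(a).* This is a first-moment bound of the kind used for percolation of averages [14]. If $a\le1/2$, then ${\bf n}=0$. Otherwise put

$$\varepsilon=1-\frac1{2a},\qquad\lambda=\frac1{a\varepsilon},\qquad\omega=\frac{\mathrm e\,\varepsilon}2 .$$

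The hypothesis says that $(2d-1)\omega<1$. It also gives $a<1$, so $\mathrm e^{1-\lambda}\le\mathrm e^{1-1/\varepsilon}\le\varepsilon\le\omega$. For every integer $k\ge1$,

$$\mathbb E\,\mathrm e^{\lambda(\pm kb_e-k^2/2)}\le\frac{\varepsilon}{2k}\,\mathrm e^{k-\lambda k(k-1)/2}\le\omega\,(\mathrm e^{1-\lambda})^{k-1}\le\omega^k .$$

The restriction ${\bf g}$ of ${\bf n}$ to a cluster lies in $\Lambda$. Removing it cannot lower $H$, so $\sum_e(g_eb_e-g_e^2/2)\ge0$. For a fixed ${\bf g}$ of mass $m$, Markov's inequality bounds the probability of this by $\omega^m$.

By Euler's theorem, a cluster of mass $m$ through a given site is traced by a closed walk of $m$ steps from that site. The walk never backtracks, because each bond is used in one direction only. There are at most $2d(2d-1)^{m-1}$ such walks, and summing over the mass proves the claim. ∎

*Proof of Theorem 1(b).* Work in one coordinate plane. Let $x_0,\dots,x_\ell$ be a self-avoiding path of adjacent plaquettes. Let $\mathcal A$ be the event that the $\ell$ bonds it crosses are all empty. We first show that

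$$\mathbb P(\mathcal A)\le\sigma^{-\ell}.\tag{5}$$

Let ${\bf c}_i$ be the counterclockwise elementary loop around $x_i$. Consider the translations of ${\bf b}$ by $\sum_{i=1}^\ell t_i{\bf c}_i$, with $t_i\in\mathbb Z$. By Eq. (2), such a translation changes the $i$th crossed current by $\pm(t_i-t_{i-1})$, where $t_0=0$. Each orbit therefore contains at most one point of $\mathcal A$.

Move each ${\bf b}\in\mathcal A$ to the point of its orbit in the cube $\{\max_e|b_e|\le a\}$ that has the largest $\sum_it_i$, breaking ties lexicographically. This map is an injective piecewise translation, so it preserves volume.

At an image point, no ${\bf c}_i$ can be added without leaving the cube. Thus each $x_i$ with $i\ge1$ has a bond $e_i$ with $({\bf c}_i)_{e_i}b_{e_i}>a-1$. These bonds are distinct, since $a>1$ and neighbouring plaquettes traverse their common bond in opposite directions. The image has probability at most $4^\ell(2a)^{-\ell}$, which is Eq. (5).

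By planar duality and Eq. (5), a rectangle with short side $\ell$ and long side at most $3\ell$ lacks an occupied lengthwise crossing with probability at most $C\ell(3/\sigma)^\ell$. Put $\ell_i=\lfloor2^{-i}(L-1)\rfloor$. Take the rectangles $[0,\ell_i]\times[0,\ell_{i+1}]$ for even $i$ and $[0,\ell_{i+1}]\times[0,\ell_i]$ for odd $i$, as long as $\ell_i\ge\ell_*$.

For a large constant $\ell_*=\ell_*(\sigma)$, all these rectangles are crossed lengthwise with probability at least $1/2$. Consecutive crossings intersect, so a spanning cluster then meets $[0,2\ell_*+1]^2$. Translation and lattice symmetry give $P_\infty(L)\ge c(\sigma,d)>0$ for large $L$. ∎

### C. A flow whose flux is hidden

Fix one plane parallel to the first two axes. Place the plaquette centres at the integer points of $(\mathbb R/L\mathbb Z)^2$ and identify bonds with their midpoints. Distances in the plane are taken in the maximum norm.

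Let $M$ be a large integer, to be fixed below, and put

$$A=M^{1/4},\qquad K=8A^2+1,\qquad\delta=M^{-20},\qquad D_k=M(k+1).$$

Define $N$ by $M^N\le L<M^{N+1}$, and let $r_k=LM^{k-N}\in[M^k,M^{k+1})$.

For $0\le k<N$, let $V_k$ be the set of nodes of the grid of spacing $r_k$ through the origin. Nodes of different levels are regarded as distinct. For $v\in V_k$, let $\chi_v$ be the *tent* that equals $1$ at $v$, vanishes at the other nodes of $V_k$, and is bilinear on each cell of this grid. The top level consists of one symbol, $V_N=\{*\}$, with $\chi_*(x)=x_2/L$ on the covering plane.

For coefficients $|z_v|\le A^2$, with $z_*\in\{0,1\}$, set

$$\psi_l=\sum_{v\in V_l}z_v\chi_v,\qquad F_k=\sum_{l=k}^N\psi_l .$$

On the torus, $F_k$ is defined locally up to an integer constant. Each partial derivative of $\psi_l$ is bounded by $2A^2/r_l$, so

$$|F_k(x)-F_k(y)|\le8A^2|x-y|/r_k.\tag{6}$$

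Let $g_e$ be the value of $\lfloor F_0\rfloor$ on the plaquette to the left of $e$ minus its value on the plaquette to the right. Then ${\bf g}\in\Lambda$, its winding number is $z_*$, and $|g_e|\le K$.

An *experiment* is a random observation whose law depends on a parameter. One experiment can be *simulated* from another if a random transformation, not depending on the parameter, turns the law of the second into the law of the first for every parameter value. A *measurement of $z_v$ with precision $\kappa$* is the variable $\sqrt\kappa\,z_v+\xi$, where $\xi$ is an independent standard normal variable. Let $\nu$ be the law $N(0,A^2)$ conditioned on $[-A^2,A^2]$.

**Proposition.** *For every sufficiently large $M$ there is $p\in(0,1)$ with the following property. Let $L\ge M$, and let $q\ge1$ be an integer with $qK\le pa$. Let $\Sigma$ consist of $*$ and at most eight nodes of each level $k<N$. Regard $z_\Sigma=(z_v)_{v\in\Sigma}$ as the parameter, and draw all other coefficients from $\nu$, independently of each other and of ${\bf b}$.*

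*Then ${\bf w}={\bf b}-q{\bf g}$, on the bonds of the plane, can be simulated from the following experiment. A fair coin is tossed. On heads, $z_\Sigma$ is revealed. On tails, each $z_v$ with $v\in\Sigma$ is measured with precision $A^{-2}$.*

The Proposition is proved in Secs. III D and III E.

*Proof of Theorem 2.* Fix such an $M$ with $A\ge8$. Put $\sigma_+=K/(2p)$, $R_0=2M$ and $q=\lfloor\sigma/\sigma_+\rfloor\ge\sigma/(2\sigma_+)$.

The window meets $R^{d-2}$ parallel planes. In each of them it is a segment joining two plaquette centres $x,y$ at distance $R$, and the flux of ${\bf g}$ through it is $\lfloor F_0(x)\rfloor-\lfloor F_0(y)\rfloor$. Let $\Sigma$ consist of $*$ and all nodes whose tents are nonzero at $x$ or at $y$.

For each $k<J=\lfloor\log_M(R/2)\rfloor$, choose $v_k\in V_k$ with $\chi_{v_k}(x)\ge1/4$. Since $2r_k\le R$, we have $\chi_{v_k}(y)=0$. Take independent fair bits $\eta_k\in\{0,1\}$ and put $z_{v_k}=\eta_k/\chi_{v_k}(x)\in[0,4]$. Set the other coefficients in $\Sigma$ to zero. The flux of ${\bf g}$ is then exactly $\sum_k\eta_k$.

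Do this independently in each of the planes, let ${\bf g}$ now denote the total flow, and put ${\bf w}={\bf b}-q{\bf g}$ on the whole lattice. There are $\mathcal N=JR^{d-2}$ bits in all, and Eq. (2) gives

$$\Phi_R\big({\bf n}({\bf b})\big)=\Phi_R\big({\bf n}({\bf w})\big)+q\sum\eta .\tag{7}$$

The two possible laws of the measurement of $z_{v_k}$ have total variation distance at most $4/A\le1/2$. This measurement can therefore be simulated from an experiment that shows $\eta_k$ with probability $1/2$ and otherwise shows nothing.

Together with the Proposition, this lets us generate the joint law of the bits and ${\bf w}$ in two steps. First choose a set of *hidden* bits, independently of the values of the bits, with each bit hidden with probability $1/4$. Then generate ${\bf w}$ from this set and the values of the other bits. Given these data and ${\bf w}$, the $h$ hidden bits are still independent and fair. By Eq. (7), $\Phi_R$ is conditionally a constant plus $q\,{\rm Bin}(h,1/2)$.

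By symmetry and the Paley–Zygmund inequality, ${\rm Bin}(h,1/2)$ exceeds its mean by at least $\sqrt h/4$ with probability at least $3/32$, and likewise below its mean. Since $h\le\mathcal N$ and $\mathbb Eh=\mathcal N/4$, we have $\mathbb P(h\ge\mathcal N/8)\ge1/7$. Hence

$$\mathbb P\Big(|\Phi_R|\ge\tfrac q4\sqrt{\mathcal N/8}\Big)\ge\frac3{224},$$

which implies Eq. (3).

For $W$, use all $\mathcal N=L^{d-2}$ planes, with $\Sigma=\{*\}$ and $z_*$ a fair bit in each plane. The same argument gives the first bound in Eq. (4). Now $h\sim{\rm Bin}(\mathcal N,1/4)$, so

$$\mathbb P(W=0)\le C\,\mathbb E(1+h)^{-1/2}\le C'\mathcal N^{-1/2}.\qquad∎$$

*Proof of the Corollary.* (i) The symmetry ${\bf b}\to-{\bf b}$ gives $\mathbb En_e=0$. For $e\in\Pi_0$ and any $t$, translation invariance gives

$$\sum_{e'\in\Pi_t}\mathbb E[n_en_{e'}]=\mathbb E[n_eW]=L^{1-d}\,\mathbb EW^2 .$$

The sum has $L^{d-1}$ terms, so the claim follows from Eq. (4).

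(ii) Consider a path through the $i$th bond of the window with diameter less than $\min(i,R+1-i)$. It is contractible and crosses $\Pi_0$ only inside the window, so it contributes nothing to $\Phi_R$. Thus $\mathbb E|\Phi_R|\le2\sum_{r\le R}\mu_L(r)$, and Eq. (3) applies. ∎

Combined with Theorem 1(a), the last inequality also shows that $\mathbb E|\Phi_R|$ is bounded when $d=2$ and $\sigma<\sigma_-$. The surface is therefore flat at weak disorder and rough at strong disorder.

### D. Islands

In this subsection $C$ and $c$ denote absolute constants, independent of $M$.

We define random sets of bonds $S_0\supset S_1\supset\dots\supset S_N$, independent of the coefficients. They will mark the places where $F_k$ is exposed modulo integers.

Each bond of the plane belongs to $S_0$ independently with probability $p$. A *$k$-island* is a nonempty set $I\subset S_k$ of diameter at most $r_k$ whose distance from $S_k\setminus I$ exceeds $D_kr_k$. Distinct $k$-islands are disjoint. We obtain $S_{k+1}$ from $S_k$ by deleting each $k$-island with probability $1-\delta$, using an independent coin attached to each pair $(k,I)$. Put $\pi_k=\max_e\mathbb P(e\in S_k)$.

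**Lemma 1.** *For every large $M$ and every $\alpha\in(0,1)$ there is $p>0$, independent of $L$, such that $\pi_k\le\alpha M^{-6k}$ for all $k\le N$.*

*Proof.* The event $\{e\in S_j\}$ depends only on $S_0$ and on coins within distance $\sum_{i<j}(D_i+1)r_i\le4jr_j$ of $e$. Put $j=\lceil3k/4\rceil$ and $m=\lceil7k/8\rceil$. If $k$ is at least a constant $k_0$, then $j<m<k$ and $8jr_j<r_m/2$. Suppose that $e\in S_k$. There are two cases.

In the first case, $S_j$ contains a bond $e'$ with $r_m/2<|e-e'|\le2D_kr_k$. For each such $e'$ the events $\{e\in S_j\}$ and $\{e'\in S_j\}$ are independent. This case has probability at most $C(D_kr_k)^2\pi_j^2$.

In the second case there is no such bond. Then for every $i$ with $m\le i<k$, the bonds of $S_i$ within distance $r_m/2$ of $e$ form an $i$-island, and this island was not deleted. This case has probability at most $\delta^{k-m}\pi_j$.

If $\pi_j\le\alpha M^{-6j}$, the two bounds give

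$$\pi_k\le\alpha M^{-6k}\big[C(k+1)^2M^{4-k}+M^{20-k}\big].$$

After enlarging $k_0$, the bracket is at most $1$ for $k\ge k_0$. For $k<k_0$ use $\pi_k\le p$, with $p=\alpha M^{-6k_0}$. Induction on $k$ completes the proof. ∎

Now fix $k<N$ and $S_k$. For each $k$-island $I$, choose a bond $e_I\in I$ and a nearest node $v_I\in V_k$. Let $\square_I$ be the square of side $4r_k$ centred at $v_I$, and let $B_I$ be the $25$ nodes of $V_k$ in it. The following facts are immediate.

- $\square_I$ contains the square of side $r_k$ around every bond of $I$.
- $\square_I$ lies inside the square of side $r_{k+1}$ around $e_I$.
- The nodes $v_I$ are at mutual distance at least $(D_k-1)r_k$.

Define $\theta_I\in\mathbb R^{B_I}$ by $\theta_{I,v}=F_{k+1}(v)-\lfloor F_{k+1}(v_I)\rfloor$. By Eq. (6), its entries lie in $[-2,2]$ for large $M$. Since $F_{k+1}$ is bilinear on the cells of level $k$,

$$F_k=\lfloor F_{k+1}(v_I)\rfloor+\sum_{v\in B_I}(z_v+\theta_{I,v})\chi_v\quad\text{on }\square_I.\tag{8}$$

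Also $\sum_{v\in B_I}\chi_v=1$ on $\square_I$.

For $u\in\mathbb R^{25}$, write $\bar u$ for the mean of its entries and $u^\perp=u-\bar u\mathbf 1$. The vector $\theta_I^\perp$ is a linear function of the coefficients. Put $Z_l^2=\sum_{v\in V_l}z_v^2$.

**Lemma 2.** *There is an absolute constant $C_1$ such that, for every $S_k$ and all real coefficients,*

$$\sum_I\|\theta_I^\perp\|_2^2\le C_1\sum_{l>k}\big(M^{k-l}+D_k^{-2}\big)Z_l^2 .$$

*Proof.* Use the seminorm $\|f\|^2=\sum_I\|(f|_{B_I})^\perp\|_2^2$, so that the left side is $\|F_{k+1}\|^2$. Let $s$ be the first level with $r_s\ge D_kr_k$. If there is none, put $s=N+1$ and $F_s=0$. Then $F_{k+1}=\sum_{k<l<s}\psi_l+F_s$.

For $k<l<s$, the support of each $\chi_v$ with $v\in V_l$ meets at most $C$ squares $\square_I$. This includes $l=N$, where there is at most one island. The oscillation of $\psi_l$ on $\square_I$ is at most $Cr_k/r_l$ times the largest $|z_v|$ involved there. Hence $\|\psi_l\|\le CM^{k-l}Z_l$, and the Cauchy–Schwarz inequality gives

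$$\Big\|\sum_{k<l<s}\psi_l\Big\|^2\le C\sum_{l>k}M^{k-l}Z_l^2 .$$

On each cell $\Delta$ of level $s$ the function $F_s$ is bilinear, so $\sup_\Delta|\nabla F_s|^2\le Cr_s^{-2}\int_\Delta|\nabla F_s|^2$. The cell meets at most $C(r_s/(D_kr_k))^2$ squares, each of side $4r_k$. Therefore

$$\|F_s\|^2\le CD_k^{-2}\int|\nabla F_s|^2 .$$

It remains to show that $\int|\nabla F_s|^2\le C\sum_{l\ge s}Z_l^2$. By scaling in two dimensions, $\int|\nabla\psi_l|^2\le CZ_l^2$. For $l<m$, the function $\psi_m$ is harmonic inside each of its cells. A tent of level $l$ therefore contributes to $\int\nabla\psi_l\cdot\nabla\psi_m$ only if its node lies on the boundary of such a cell. These tents cover a fraction at most $4M^{l-m}$ of each cell. By the Cauchy–Schwarz inequality,

$$\Big|\int\nabla\psi_l\cdot\nabla\psi_m\Big|\le CM^{(l-m)/2}Z_lZ_m .$$

Summing over $l$ and $m$ finishes the proof. ∎

The next lemma says that the random coefficients in $B_I$ conceal the mean of $\theta_I$ completely, except with probability $\delta$.

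**Lemma 3.** *Let $z\sim\nu^{\otimes25}$ and $Y=z+A\xi$, where $\xi$ is an independent standard normal vector. For $\theta\in[-2,2]^{25}$, let $P_\theta$ be the law of*

$$(Y,\ z+\theta\bmod\mathbb Z\mathbf 1).$$

*If $M$ is large, there are probability laws $Q_\theta$ with $P_\theta\ge(1-\delta)Q_\theta$ that can be simulated from a Gaussian vector in $\mathbf 1^\perp$ with mean $\theta^\perp$ and covariance $A^2/2$ times the identity.*

*Proof.* Put $\zeta=z-Y/2$. The observation is equivalent, through a bijection independent of $\theta$, to the triple

$$Y,\qquad U=\zeta^\perp+\theta^\perp,\qquad u=\bar\zeta+\bar\theta\bmod1 .$$

First omit the conditioning in $\nu$. Then $Y$, $\zeta^\perp$ and $\bar\zeta$ are independent centred Gaussians, with variances $2A^2$, $A^2/2$ and $A^2/50$ per orthonormal coordinate. Let $\varphi_\theta$ be the resulting density of $(Y,U)$ in $49$ dimensions. Let $\mathcal B$ be the Euclidean ball of radius $A^2/4$ about the origin.

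Suppose that $(Y,U)\in\mathcal B$ and $|\bar\zeta|\le A^2/4$. Then all entries of $z=Y/2+U-\theta^\perp+\bar\zeta\mathbf 1$ lie in $[-A^2,A^2]$, so the conditioning can only increase the density on this set.

By Poisson summation, the density of $\bar\zeta\bmod1$ is at least $1-C\mathrm e^{-cA^2}$. Values with $|\bar\zeta|>A^2/4$ contribute at most $C\mathrm e^{-cA^2}$ to this density. Thus $P_\theta$ has density at least

$$(1-C\mathrm e^{-cA^2})\,\varphi_\theta(Y,U)\,1_{\mathcal B}(Y,U).$$

Define $Q_\theta$ as follows. Take $U$ to be the given Gaussian vector. Independently draw $Y$ with covariance $2A^2$ times the identity, and $u$ uniform on the circle. If $(Y,U)\notin\mathcal B$, replace this pair by a uniform point of the unit ball.

The replacement has probability at most $C\mathrm e^{-cA^2}$, while $\varphi_\theta\ge cA^{-49}$ on the unit ball. Hence $Q_\theta$ has density at most

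$$(1+CA^{49}\mathrm e^{-cA^2})\,\varphi_\theta(Y,U)\,1_{\mathcal B}(Y,U).$$

Since $A^2=\sqrt M$ and $\delta=M^{-20}$, the claim follows for large $M$. ∎

### E. Proof of the Proposition

We need one standard fact about Gaussian experiments.

**(G)** If two linear maps satisfy $\|Gz\|_2\le\|G'z\|_2$ for all $z$, then $Gz+\xi$ can be simulated from $G'z+\xi'$, where $\xi,\xi'$ are standard normal vectors.

Indeed, $G=\Gamma G'$ for a contraction $\Gamma$. Apply $\Gamma$ and add independent Gaussian noise with covariance $1-\Gamma\Gamma^T$.

For $v\in V_l$ define

$$\kappa_{k,v}=\frac{2C_1}{A^2}\sum_{0\le i<\min(k,l)}\big(M^{i-l}+D_i^{-2}\big).$$

The sum is at most $2/M+2/M^2$. For large $M$ we therefore have $\kappa_{k,v}\le A^{-2}$ for all $k$ and $v$.

Let $[F_k]_e$ be the restriction of $F_k$ to the closed square of side $r_k$ centred at $e$, taken modulo the addition of an integer constant. For $i<N$, say that there is an *alarm at level $i$* if some bond of $S_i$ lies within distance $3r_i$ of $\Sigma\cap V_i$.

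For $0\le k\le N$ we define an experiment $\mathcal E_k$. Its parameter is the family of coefficients indexed by $\Theta_k=\Sigma\cup V_k\cup\dots\cup V_N$. Its output consists of:

1. the sets $S_0,\dots,S_k$;
2. $[F_k]_e$ for every $e\in S_k$;
3. a measurement of $z_v$ with precision $\kappa_{k,v}$ for each $v\in\Theta_k$, with noises independent of each other and of the sets;
4. the entire parameter, if there is an alarm at some level $i<k$.

**Initial step.** Given the coefficients, the variables $w_e$ are independent and uniform on $[-a-qg_e,\,a-qg_e]$. Because $q|g_e|\le pa$, this interval contains $[-(1-p)a,(1-p)a]$, which has probability exactly $1-p$.

For $e\notin S_0$, draw $w_e$ uniformly from this fixed subinterval. For $e\in S_0$, compute $g_e$ from $[F_0]_e$ and draw $w_e$ uniformly from the rest of its range. This simulates ${\bf w}$ from $\mathcal E_0$.

**Renormalization step.** Let $k<N$, and draw the coefficients in $V_k\setminus\Sigma$ from $\nu$. Then $\mathcal E_k$ becomes an experiment with the same parameter as $\mathcal E_{k+1}$. We show that it can be simulated from $\mathcal E_{k+1}$.

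Keep the sets $S_0,\dots,S_k$ and condition on them. If there is an alarm at a level $i\le k$, then $\mathcal E_{k+1}$ reveals its parameter. In that case we draw the missing coefficients and produce the rest of the output directly. Otherwise none of the disjoint sets $B_I$ meets $\Sigma$, and we proceed in four stages.

*(a) Gaussian data.* By Lemma 2 and the definition of $\kappa$,

$$\sum_{v\in\Theta_{k+1}}\kappa_{k,v}z_v^2+\frac2{A^2}\sum_I\|\theta_I^\perp\|_2^2\le\sum_{v\in\Theta_{k+1}}\kappa_{k+1,v}z_v^2 .$$

By (G), the measurements of $\mathcal E_{k+1}$ yield measurements of precision $\kappa_{k,v}$ for $v\in\Theta_{k+1}$, together with one Gaussian vector $U_I$ for each island. The vector $U_I$ has mean $\theta_I^\perp$ and covariance $A^2/2$. Given the parameter, all these variables are independent of each other and of the deletion coins at level $k$.

*(b) Islands.* If $I$ was deleted in passing to $S_{k+1}$, use $U_I$ to sample from $Q_{\theta_I}$. If $I$ was not deleted, then $[F_{k+1}]_{e_I}$ is available and determines $\theta_I$. We then sample from

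$$\delta^{-1}\big[P_{\theta_I}-(1-\delta)Q_{\theta_I}\big],$$

which is a probability law by Lemma 3.

After averaging over the deletion coins, the islands carry independent samples of $P_{\theta_I}$. By Eq. (8), such a sample determines $[F_k]_e$ for all $e\in I$. It also contains measurements of precision $A^{-2}$ of the coefficients in $B_I$, with the correct joint law.

*(c) Other bonds.* Draw from $\nu$ the coefficients of $V_k\setminus\Sigma$ that lie in no $B_I$, and measure them with precision $A^{-2}$. A bond $e\in S_k$ that lies in no island belongs to $S_{k+1}$, so $[F_{k+1}]_e$ is available. The nodes of level $k$ that affect $[F_k]_e$ lie within $3r_k/2$ of $e$. They belong neither to $\Sigma$ nor to any $B_I$, so their coefficients have just been drawn, and $[F_k]_e$ can be computed.

*(d) Output.* Using (G), reduce the precision of the measurements on $V_k\setminus\Sigma$ from $A^{-2}$ to $\kappa_{k,v}$. Discard $S_{k+1}$ and all auxiliary variables.

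The result has exactly the law of $\mathcal E_k$ averaged over the coefficients in $V_k\setminus\Sigma$.

**Final step.** Composing these simulations shows that ${\bf w}$, with all coefficients outside $\Sigma$ drawn from $\nu$, can be simulated from $\mathcal E_N$. The parameter of $\mathcal E_N$ is $z_\Sigma$.

Let $\mathcal F$ be the event that some alarm occurs or that $S_N\ne\emptyset$. Its probability does not depend on the parameter. By Lemma 1,

$$\mathbb P(\mathcal F)\le C\sum_{k=0}^Nr_k^2\pi_k\le C'M^2\alpha .$$

Choose $\alpha$, and with it $p$, so that this is at most $1/2$.

Outside $\mathcal F$, the only parameter-dependent output of $\mathcal E_N$ consists of measurements of precision at most $A^{-2}$. Couple the sets $S_k$ to the fair coin of the Proposition so that $\mathcal F$ occurs only on heads. On heads the parameter is known, and on tails (G) supplies the measurements. This simulates $\mathcal E_N$ and proves the Proposition. ∎

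### F. Other disorder, other energies, positive temperature

The uniform law entered the proof of Theorem 2 only in the initial step. There we needed the laws of $b_e-qj$, for integers $|j|\le K$, to have a common part of mass $1-p$. Suppose instead that $b_e=\sigma X_e$, where the $X_e$ are independent with any common density. Translations are continuous in $L^1$, so the same property holds whenever $q/\sigma$ is below a constant that depends on the density.

The Hamiltonian entered only through Eq. (2), and it suffices that this identity hold in law given ${\bf b}$. This is so for every energy $\sum_ef(n_e-b_e)$ with $f$ continuous and $f(t)\to\infty$ as $|t|\to\infty$, if a ground state is chosen uniformly. It is also so for the Gibbs distribution at any temperature at which the partition function is finite.

Theorem 2 therefore holds in all these cases, with $\sigma_+$ and $c$ depending only on the density of $X_e$. Convexity of $f$ is not required.

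## IV. Summary

We have proved that the LH model has a percolation transition in every dimension $d\ge2$. For $d=3$ our lower bound on $\sigma_c$ is within 7% of the value measured in Ref. [1]. Table I compares the two regimes of the LH model with the LP model.

| | LP, any density | LH, $\sigma<\sigma_-$ | LH, $\sigma\ge\sigma_+$ |
|---|---|---|---|
| Winding number | $0$ | $0$ with probability tending to $1$ | at least of order $\sigma L^{(d-2)/2}$ |
| Height difference, $d=2$ | bounded | bounded in mean | at least of order $\sigma\sqrt{\log R}$ |
| Resolution into loops, $d=2$ | elementary loops suffice | exponential tail | mean diameter diverges for every resolution |

*Table I. Proved properties of the two models.*

In ordinary percolation the correlation length is finite at every density other than the critical one [15]. In the LH model, current correlations decay no faster than a power for all $\sigma\ge\sigma_+$. The optimization constraint thus produces a phase that independently placed loops do not have, and by Sec. III F it does so for a large class of energies and disorder laws.

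Some questions remain open. We have not computed the exponents $\nu$, $\beta$ and $\tau$ of Ref. [1]. Our constant $\sigma_+$ is very large, and we have not shown that the massless phase begins at $\sigma_c$, so a second transition above the percolation threshold is not excluded. Finally, Eq. (3) is only a lower bound. It is compatible with the super-rough growth $\mathbb E\Phi_R^2\sim\log^2R$ expected in two dimensions [1,3], but does not establish it.
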